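\documentclass[10pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\newenvironment{resum}{\begin{quote}\small}{\end{quote}}
\newenvironment{pf}{\noindent\emph{Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\textsf{\textbf{An axial criterion for singularity-free\\[2pt]
cosmological models}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{resum}
In this paper causal geodesic completeness of diagonal cylindrical stiff fluid
cosmologies is derived from the divergence of one integral along the axis, with
no assumption at spatial infinity. For slowly varying data we obtain necessary
and sufficient conditions. They show that the logarithmic criterion found in
the literature is neither necessary nor sufficient. Singularity-free models
turn out to be generic in the sense of Baire.
\end{resum}

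\section{Introduction}

Senovilla's radiation cosmology \cite{seno,chinea} showed that a perfect fluid
spacetime may satisfy the energy and causality conditions of the singularity
theorems \cite{HE} and still be geodesically complete. It raised the question
of how many such models there are.

The widest families have been proposed by Fern\'andez-Jambrina and
Gonz\'alez-Romero, who applied their regularity theorem \cite{manolo} to
cylindrical stiff fluids, first comoving \cite{wide,open} and then with
arbitrary radial velocity \cite{talk,stiffgen}. In the notation of Section 2,
Theorem 1 of \cite{talk} asserts future completeness provided that
\begin{equation}\label{old}
U(t,0)\ge-\tfrac12\ln t+\mathrm{const}
\end{equation}
for large $t$, and that $r^{1-\varepsilon}|U_t+U_r|$ or
$r^{2-\varepsilon}(\sigma_t+\sigma_r)^2$ does not tend to zero for large $t$
and $r$. For electrovacuum spacetimes, not necessarily diagonal, Berger,
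Chru\'sciel and Moncrief \cite{BCM} proved completeness when the cylindrical
waves have compactly supported data.

Here we allow arbitrary smooth solutions. We prove that the spacetime is future
complete whenever
\[
\int^\infty\min\{1,\;e^{U(t,0)},\;R(t)\,e^{2U(t,0)}\}\,dt=\infty ,
\]
where $r=R(t)$ is any cylinder which moves no faster than light and encloses
bounded energy. Growing cylinders yield complete models which violate
(\ref{old}). The factor $R$ cannot be dropped, since a shrinking cylinder may
drag light rays into the axis in finite affine parameter. This happens in an
explicit solution which fulfils both premises of Theorem 1 of \cite{talk}, so
that theorem needs an additional hypothesis. No earlier completeness result is
used below.

In Section 2 the solutions are described by their values on the axis. Section 3
contains the estimates for geodesics, which lead in Section 4 to the criterion
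and its consequences. Section 5 deals with the converse and with examples.

\section{Einstein equations and data on the axis}

We consider the metric
\begin{equation}\label{metric}
g=e^{2K}(-dt^2+dr^2)+e^{-2U}dz^2+r^2e^{2U}d\phi^2,\qquad K=U+\gamma ,
\end{equation}
on $\mathbb R^4$, with polar coordinates $r,\phi$. In terms of a velocity
potential $\sigma$ and the vector $\Psi=(U,\sigma)$, the Einstein equations for
a stiff fluid are \cite{Wain,stiffgen}
\begin{subequations}\label{einstein}
\begin{gather}
\Psi_{tt}-\Psi_{rr}-\Psi_r/r=0,\label{wave}\\
\gamma_t=2r\,\Psi_t\cdot\Psi_r,\qquad
\gamma_r=r\,(|\Psi_t|^2+|\Psi_r|^2),\\
p=\mu=e^{-2K}(\sigma_t^2-\sigma_r^2).
\end{gather}
\end{subequations}
By a \emph{model} we mean a solution with $\Psi$ smooth on $\mathbb R^{1+2}$
and $\gamma(t,0)=0$, so that the axis is regular. Up to a factor, $\gamma$ is
Thorne's C-energy \cite{thorne}. \emph{Complete} always means causally
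geodesically complete. Statements about the past follow from $t\to-t$.

The classical mean value formula for (\ref{wave}) \cite{CH},
\begin{equation}\label{poisson}
\Psi(t,r)=\frac1\pi\int_0^\pi F(t+r\cos\theta)\,d\theta,\qquad F(t)=\Psi(t,0),
\end{equation}
puts models in one-to-one correspondence with smooth functions
$F:\mathbb R\to\mathbb R^2$. We write
\[
f(t)=U(t,0),\qquad \alpha(t)=\sigma_t(t,0),\qquad
\omega=|F'|=\sqrt{f'^2+\alpha^2}.
\]
By (\ref{poisson}), $\sigma_t\pm\sigma_r$ are averages of $\alpha$ with weights
$1\pm\cos\theta$. Hence the pressure is positive everywhere if and only if
$\alpha$ has no zeros. Our proofs do not use this restriction, so they also
cover vacuum and massless scalar fields.

Let $u=t-r$, $v=t+r$. We identify the point $(t,r)$ with the interval $I=[u,v]$,
of length $|I|=2r$, and write $\gamma(I)$ or $\gamma[u,v]$ for $\gamma(t,r)$,
and likewise for other functions. With $X=2r\Psi_u$ and $Y=2r\Psi_v$, equations
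(\ref{einstein}) give
\begin{equation}\label{null}
2r\gamma_u=-|X|^2,\qquad 2r\gamma_v=|Y|^2,\qquad 4r^2\gamma_{uv}=-X\cdot Y .
\end{equation}
Thus $\gamma(I)$ is nondecreasing under inclusion. From (\ref{poisson}) we also
get
\begin{equation}\label{crude}
0\le\gamma(I)\le r^2\max_I\omega^2 .
\end{equation}

From now on $C$ and $c$ denote positive constants which may change from line to
line, and $\asymp$ means that a ratio lies between two such constants. The
energy at all scales below $\rho$ is measured by
\[
\Omega(t,\rho)=\sum_{k\ge0}\sqrt{\gamma(t,e^{-k}\rho)} .
\]
By (\ref{crude}) this function is continuous. It is nondecreasing in $\rho$ and
vanishes at $\rho=0$. A standard local energy estimate, of the kind introduced
by Morawetz \cite{morawetz}, shows that it is small most of the time.

\begin{description}
\item[Lemma 1:] For every interval $I$ and all $\rho,\eta>0$, the set
$\{t\in I:\Omega(t,\rho)>\eta\}$ has measure at most
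$C\rho\,(1+\eta^{-2}\gamma(I))$, with an absolute constant $C$.
\end{description}

\begin{pf}
We may take $I=[-r_0,r_0]$. Subtract $\Psi(0,r_0)$ from $\Psi$ and replace the
Cauchy data at $t=0$ by zero for $r>r_0$. The resulting finite energy solution
has total energy $\gamma(I)$ and the same $\gamma$ for $|t|+r\le r_0$. Each of
its components has a Hankel representation
$\psi=\int_0^\infty \mathrm J_0(kr)\,\mathrm{Re}(\hat\psi(k)e^{ikt})\,dk$, with
energy $\int_0^\infty k|\hat\psi|^2dk$. By Plancherel's theorem,
\[
\int_{\mathbb R}r(\psi_t^2+\psi_r^2)\,dt
=\pi\int_0^\infty kr\,\big(\mathrm J_0(kr)^2+\mathrm J_1(kr)^2\big)\,
k|\hat\psi|^2dk .
\]
Since $x(\mathrm J_0(x)^2+\mathrm J_1(x)^2)$ is bounded, integration in $r$
gives $\int_{|t|\le r_0-\rho}\gamma(t,\rho')\,dt\le C\rho'\gamma(I)$ for
$\rho'\le\rho$. Minkowski's inequality yields
$\int_{|t|\le r_0-\rho}\Omega(t,\rho)^2dt\le C\rho\gamma(I)$. We apply
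Chebyshev's inequality and add $2\rho$ for the rest of $I$.
\end{pf}

\section{Causal geodesics}

In this section constants depend neither on the model nor on the geodesic. Take
a future-directed, future-inextendible causal geodesic with affine parameter
$s$ and squared norm $-\delta$, $\delta\in\{0,1\}$. Along it $t\to\infty$.
Indeed, $|dr|\le dt$, and $g$ is uniformly regular where $t$ and $r$ are
bounded, so the curve would otherwise have an endpoint. The momenta
$P=e^{-2U}\dot z$ and $L=r^2e^{2U}\dot\phi$ are constant, and the axis can only
be met if $L=0$. Define
\[
m^2=\delta+P^2e^{2U}+\frac{L^2e^{-2U}}{r^2},\qquad S=\frac{e^K}{m}.
\]
We leave aside for the moment radial light rays, for which $m\equiv0$. Let
$n_0,n_P,n_L$ be the three terms of $m^2$ divided by $m^2$, so that
\begin{equation}\label{dm}
d\ln m=(n_P-n_L)\,dU-n_L\,d\ln r .
\end{equation}
The normalization and the reduced Lagrangian $e^{2K}\dot u\dot v+m^2$ give, for
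$r>0$,
\begin{subequations}
\begin{gather}
S^2\,\dot u\,\dot v=1,\label{norm}\\
d\ln\dot v=-2K_v\,dv+2(\ln m)_u\,du,\label{vdot}\\
d\ln\dot u=-2K_u\,du+2(\ln m)_v\,dv.
\end{gather}
\end{subequations}
The rapidity $\chi=\frac12\ln(\dot v/\dot u)$ satisfies $dr=\tanh\chi\,dt$,
$ds=S\,dt/\cosh\chi$ and
\begin{equation}\label{chi}
d\chi=n_L\frac{dt}{r}+\gamma_u\,du-\gamma_v\,dv
+(1+n_P-n_L)(U_u\,du-U_v\,dv).
\end{equation}

We first study $S$ as a function on the half-plane, with $\delta,P,L$ fixed.

\begin{description}
\item[Lemma 2:] The functions $re^{\gamma+2U}$ and $r^{1/4}e^{\gamma+U}$ are
nondecreasing under inclusion. If $I\subset I'$, $\lambda=|I'|/|I|$ and
$\Delta=\gamma(I')-\gamma(I)$, then
\begin{gather}
\lambda^{-1/3}e^{\Delta/5}\le S(I')/S(I)\le\lambda^2e^{2\Delta},\label{harnack}\\
\max\big\{\ln(S(I)/S(I')),\ |U(I)-U(I')|\big\}\le\sqrt{\Delta\ln\lambda}.
\label{sqrtlog}
\end{gather}
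Consequently, for $0<r\le\rho$,
\begin{equation}\label{omega}
S(t,r)\le e^{\Omega(t,\rho)}S(t,\rho),\qquad
|U(t,r)-U(t,\rho)|\le\Omega(t,\rho).
\end{equation}
\end{description}

\begin{pf}
Enlarge the interval one end at a time and let a prime denote $d/d\ln r$. Then
$\gamma'=y^2$ and $|U'|\le y$, where $y$ is $|X|$ or $|Y|$. The logarithmic
derivatives of the two functions are at least $(y-1)^2$ and $(y-\frac12)^2$.

By (\ref{dm}), $(\ln S)'=y^2+\nu U'+n_L$ with $\nu=n_0+2n_L$, and
$\nu^2\le n_0+4n_L$. Hence $(\ln S)'\le2+2y^2$ and
\[
(\ln S)'\ge\tfrac15y^2+n_L-\tfrac5{16}\nu^2\ge\tfrac15y^2-\tfrac13 ,
\]
which proves (\ref{harnack}). Also $(\ln S)'\ge(y-n_L)^2-n_0y\ge-y$, and
(\ref{sqrtlog}) follows from the Cauchy--Schwarz inequality. Summing
(\ref{sqrtlog}) over the radii $e^{-k}\rho$ gives (\ref{omega}).
\end{pf}

Let $\ell(t)\ge0$ be a continuous function with $\gamma(t,\ell(t))\le1$,
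positive if $L\neq0$, and put
\[
w(t)=S(t,\ell(t)).
\]
Our aim is to bound the affine length from below by $\int w\,dt$. The first
step is an inequality of Moser--Trudinger type (compare \cite{moser}).

\begin{description}
\item[Lemma 3:] Let $I=[u,v]$ have midpoint $t_*$, and let $\ell\le N|I|$ on
$I$. Then
\[
\int_u^v\frac{w(t)^2}{S(I)^2}\,dt+\int_u^{t_*}\frac{w(t)^2}{S[t,v]^2}\,dt
+\int_{t_*}^v\frac{w(t)^2}{S[u,t]^2}\,dt\le C_N|I| .
\]
\end{description}

\begin{pf}
For $t\in I$ let $\rho(t)>0$ be the largest $\rho\le|I|/4$ with
$\Omega(t,\rho)\le1$, and let $\rho'=\max\{\rho(t),\min\{\ell(t),|I|/4\}\}$.
Then $\gamma(t,\rho')\le1$ and $w(t)\le C_NS(t,\rho')$. The last inequality
follows from (\ref{omega}) if $\ell(t)\le\rho(t)$ and from (\ref{harnack}) if
$\ell(t)>|I|/4$. In the remaining case $\rho'=\ell(t)$.

Let $t\in J\subset I$ with $|J|\ge|I|/2$. One of the halves of
$[t-\rho',t+\rho']$, say $J'$, lies in $J$. The upper bound in (\ref{harnack})
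gives $S(t,\rho')\le CS(J')$. The lower bound, applied to $J'\subset J$, then
gives
\begin{equation}\label{point}
\frac{w(t)^2}{S(J)^2}\le C_N\Big(\frac{|I|}{\rho(t)}\Big)^{2/3}e^{-2\gamma(J)/5}.
\end{equation}
For any interval $J\subset I$ and $\rho\le|I|/4$, Lemma 1 bounds the measure of
$\{t\in J:\rho(t)<\rho\}$ by $C\rho(1+\gamma(J))$. A dyadic sum yields
\begin{equation}\label{distr}
\int_J\Big(\frac{|I|}{\rho(t)}\Big)^{2/3}dt\le C|I|\,(1+\gamma(J)).
\end{equation}
Taking $J=I$ we bound the first integral. For the second one we use
(\ref{point}) with $J=[t,v]$. The times with $n\le\gamma[t,v]<n+1$ lie in an
interval $[t',v]$ with $\gamma[t',v]\le n+1$. By (\ref{distr}) they contribute
at most $C_N(n+2)e^{-2n/5}|I|$, which is summable in $n$. The third integral is
symmetric to the second.
\end{pf}

The progress of the geodesic in the two null directions will be measured by
\[
dA=\sqrt{1+|X|^2}\,\frac{du}{2r},\qquad dB=\sqrt{1+|Y|^2}\,\frac{dv}{2r}.
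\]
Note that $dA+dB\ge dt/r\ge|d\ln r|$. An arc which progresses in both
directions cannot be short, however strong the waves it meets.

\begin{description}
\item[Lemma 4:] Consider an arc from $(u_0,v_0)$ to $(u_1,v_1)$ in $r>0$, of
affine length $\Delta s$, on which the increments satisfy $A+B\le1/10$. Then
\begin{equation}\label{outgoing}
B^2r_0/\dot v_0\le C\Delta s .
\end{equation}
If $\ell\le Nr_0$ on $[u_0,v_1]$, then also
\begin{equation}\label{arc}
B\int_{u_0}^{u_1}w\,dt+A\int_{v_0}^{v_1}w\,dt+AB\int_{u_0}^{v_1}w\,dt
\le C_N\Delta s .
\end{equation}
\end{description}

\begin{pf}
On the arc $r\le e^{1/10}r_0$, and therefore
\begin{equation}\label{small}
(u_1-u_0)+(v_1-v_0)\le r_0/4 .
\end{equation}
Hence $|r-r_0|\le r_0/8$ on the rectangle
$\mathcal R=[u_0,u_1]\times[v_0,v_1]$.

Put $\Gamma=\gamma+\ln r$, $a=\sqrt{-\Gamma_u}$, $b=\sqrt{\Gamma_v}$, so that
$dA=a\,du/\sqrt{2r}$ and $dB=b\,dv/\sqrt{2r}$. By (\ref{null}),
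$4r^2\Gamma_{uv}=1-X\cdot Y$, whence
\[
|\Gamma_{uv}|\le\frac{ab}{2r},\qquad |a_v|\le\frac{b}{4r},\qquad
|b_u|\le\frac{a}{4r}.
\]
Let $a^*(u)$ and $b^*(v)$ be the maxima of $a$ and $b$ over $\mathcal R$ at
fixed $u$ and at fixed $v$, respectively. Then $a^*(u)$ exceeds the value of
$a$ on the arc by at most $(3r_0)^{-1}\int b^*dv$, and similarly for $b^*$. So
$M=\int a^*du+\int b^*dv$ satisfies $M\le\frac32\sqrt{r_0}\,(A+B)+M/12$, and
thus $M\le\sqrt{r_0}$. It follows that
\begin{equation}\label{inter}
\iint_{\mathcal R}|\Gamma_{uv}|\,du\,dv\le1 .
\end{equation}
Since $|U_u|\le a/\sqrt{2r}$ and $|U_v|\le b/\sqrt{2r}$, the oscillation of $U$
on $\mathcal R$ is at most one. By (\ref{dm}), that of $\ln S-\Gamma$ is
bounded.

Let $\Phi=\int b^2dv$, taken along the arc from its initial point. Equation
(\ref{vdot}) reads $d\ln\dot v=-2\,d\Phi+O(dA+dB)$, so
$\dot v\asymp\dot v_0e^{-2\Phi}$. By the Cauchy--Schwarz inequality,
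\[
r_0B^2\le C\int e^{2\Phi}dv\int e^{-2\Phi}d\Phi\le C\dot v_0\Delta s ,
\]
which is (\ref{outgoing}).

At a point $(u,v)$ of the arc, (\ref{inter}) gives
$\Phi=\Gamma[u,v]-\Gamma[u,v_0]+O(1)$, that is, $e^\Phi\asymp S[u,v]/S[u,v_0]$.
From (\ref{norm}) we obtain
\begin{equation}\label{corner}
1/\dot u\asymp\dot v_0\,S[u,v_0]^2 .
\end{equation}
We integrate this in $u$ and multiply by (\ref{outgoing}):
\[
B^2r_0\int_{u_0}^{u_1}S[u,v_0]^2du\le C(\Delta s)^2 .
\]
Time reversal gives $A^2r_0/\dot u_1\le C\Delta s$ and
\[
A^2r_0\int_{v_0}^{v_1}S[u_1,v]^2dv\le C(\Delta s)^2 .
\]
The product of (\ref{outgoing}) and its time reverse, together with
(\ref{corner}) at $u=u_1$, gives
\[
AB\,r_0\,S[u_1,v_0]\le C\Delta s .
\]
By Lemma 3 for $[u_0,v_0]$ and the Cauchy--Schwarz inequality,
$(\int_{u_0}^{u_1}w)^2\le C_Nr_0\int_{u_0}^{u_1}S[u,v_0]^2du$. This bounds the
first term of (\ref{arc}). Lemma 3 for $[u_1,v_1]$ bounds the second term in
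the same way, and for $[u_1,v_0]$ it bounds $AB\int_{u_1}^{v_0}w$. The rest of
the third term is dominated by the first two.
\end{pf}

We now choose $\ell$. If $L=0$ we take $\ell\equiv0$. If $L\ne0$ we define it
by
\begin{equation}\label{ell}
Z(t,\ell(t))=\epsilon,\qquad
Z=\gamma+\frac{1+P^2}{L^2}\,r^2e^{2\gamma}\,(e^{2U}+e^{4U}),
\end{equation}
where $\epsilon<1/10$ will be fixed in Lemma 5. By Lemma 2, $Z$ increases
strictly under inclusion, from zero on the axis to infinity. So $\ell$ is well
defined and positive. None of the intervals $I_t=[t-\ell(t),t+\ell(t)]$
strictly contains another, so $\ell$ is $1$-Lipschitz. For $r\le\ell(t)$ we
have $\gamma\le\epsilon$ and $1-n_L\le\epsilon$.

Cut a portion of the geodesic lying in $r>0$ into consecutive steps with
increments $A_j+B_j=\kappa=1/20$. On other quantities the subscript $j$ denotes
the value at the beginning of step $j$. Let $W$ be a primitive of $w$, and set
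\[
h_j=\frac{B_j-A_j}{\kappa}\in[-1,1],\qquad
\Lambda_j=W(u_j)+W(v_j)-\tfrac98\,h_j\,\big(W(v_j)-W(u_j)\big).
\]

\begin{description}
\item[Lemma 5:] For a sufficiently small absolute constant $\epsilon$, we have
$\Lambda_{j+1}-\Lambda_j\le C(s_{j+2}-s_j)$.
\end{description}

\begin{pf}
We consider the arc formed by steps $j$ and $j+1$. By (\ref{small}),
$|t-t_j|\le2r_j$ for $t\in[u_j,v_{j+2}]$.

\emph{First case:} $r_j\ge\epsilon\ell(t_j)$. Here
$\ell\le(2+1/\epsilon)r_j$ on $[u_j,v_{j+2}]$. We have
\[
\Lambda_{j+1}-\Lambda_j=(1+\tfrac98h_j)\int_{u_j}^{u_{j+1}}\!w
+(1-\tfrac98h_j)\int_{v_j}^{v_{j+1}}\!w
+\tfrac98(h_j-h_{j+1})\int_{u_{j+1}}^{v_{j+1}}\!w .
\]
Now $1\pm\frac98h_j\le\frac98(1\pm h_j)$ and
$h_j-h_{j+1}\le(1+h_j)(1-h_{j+1})$. So the three coefficients are at most
$CB_j$, $CA_j$ and $CB_jA_{j+1}$, and (\ref{arc}) gives the claim.

\emph{Second case:} $r_j<\epsilon\ell(t_j)$. We show that the arc is almost a
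straight line and that $\Lambda$ decreases. On the rectangle of the arc,
$\gamma\le\epsilon$ and $1-n_L\le\epsilon$. By (\ref{null}),
$|\gamma_{uv}|\le(\gamma_v-\gamma_u)/4r$, so (\ref{small}) gives
$\iint|\gamma_{uv}|\le\epsilon$. Comparing with the sides of the rectangle, the
integrals $\int\gamma_v\,dv$ and $\int|\gamma_u|\,du$ along the arc are at most
$2\epsilon$.

Let $\theta=\int_{t_j}^tdt/r$. Since $0\le\sqrt{1+y^2}-1\le y^2$, the
increments from the initial point satisfy
\[
A+B=\theta+O(\epsilon),\qquad B-A=\ln(r/r_j)+O(\epsilon).
\]
Since $0\le1+n_P-n_L\le2\epsilon$, equation (\ref{chi}) gives
$\chi=\chi_j+\theta+O(\epsilon)$. We integrate $d\ln r=\tanh\chi\,d\theta$ and
$dt=r\,d\theta$. Uniformly in $\chi_j$,
\[
\frac r{r_j}=\frac{\cosh(\chi_j+\theta)}{\cosh\chi_j}+O(\epsilon),\qquad
\frac{t-t_j}{r_j}=\frac{\sinh(\chi_j+\theta)-\sinh\chi_j}{\cosh\chi_j}
+O(\epsilon).
\]
Hence $h_j=h(\chi_j)+O(\epsilon)$ and $h_{j+1}=h(\chi_j+\kappa)+O(\epsilon)$,
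where $h(\chi)=\kappa^{-1}\int_\chi^{\chi+\kappa}\tanh x\,dx$.

For $t\in[u_j,v_{j+2}]$ the ends of $I_t$ and $I_{t_j}$ differ by at most
$4\epsilon\ell(t_j)$. Comparing both intervals with their intersection by
(\ref{harnack}), we get $w(t)=w(t_j)(1+O(\epsilon))$. Therefore
\[
\frac{\Lambda_{j+1}-\Lambda_j}{2r_jw(t_j)}
=\frac{Q(\chi_j+\kappa)-Q(\chi_j)}{\cosh\chi_j}+O(\epsilon),\qquad
Q=\sinh\chi-\tfrac98h(\chi)\cosh\chi .
\]
On the other hand,
\[
h'+h\tanh\chi
=1-\frac1\kappa\int_\chi^{\chi+\kappa}\tanh x\,(\tanh x-\tanh\chi)\,dx
\ge1-\kappa ,
\]
so $Q'\le(1-\frac98\cdot\frac{19}{20})\cosh\chi=-\frac{11}{160}\cosh\chi$. The
quotient above is thus at most $-\frac{11}{160}\kappa e^{-\kappa}+O(\epsilon)$,
which is negative for small $\epsilon$.
\end{pf}

These estimates may be condensed as follows.

\begin{description}
\item[Proposition:] Radial light rays are complete in every model. Any other
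causal geodesic is future complete if $\int^\infty w\,dt=\infty$.
\end{description}

\begin{pf}
A radial light ray is eventually outgoing, with $e^{2K}\dot v$ constant. By
Lemma 2, $r^{1/2}e^{2K}$ is nondecreasing along it, so $s\to\infty$.

Suppose that another geodesic has finite future affine length, and assume first
that it eventually stays in $r>0$. Since $r\le t+\mathrm{const}$, there are
infinitely many steps $j\ge0$. By Lemma 5, $\Lambda_j$ is bounded above. From
(\ref{dm}) and (\ref{vdot}),
\begin{align*}
d\ln\frac r{\dot v}&=(1+4rU_v+2|Y|^2)\frac{dv}{2r}
-\big(1+2n_L+4r(n_P-n_L)U_u\big)\frac{du}{2r}\\
&\ge\tfrac13\,dB-4\,dA ,
\end{align*}
because $1-2y+2y^2\ge(1+y^2)/3$ and $3+2y\le4\sqrt{1+y^2}$. If $h_j>7/8$ for
all large $j$, then $B_j>15A_j$ and $r_j/\dot v_j$ increases. By
(\ref{outgoing}) the length would be infinite. So $h_j\le7/8$ infinitely often.
For these $j$, with the normalization $W(u_0)=0$, we have
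$\Lambda_j\ge W(v_j)/64$. This tends to infinity, a contradiction.

Otherwise $L=0$ and the geodesic meets the axis at arbitrarily late times. The
axis is totally geodesic. If the curve lies in it, then $ds=w\,dt$ and we are
done. If not, the crossings are isolated. Between consecutive crossing times
$t_-<t_+$ the steps are labelled by $j\in\mathbb Z$, and
$\Lambda_j\to2W(t_\pm)$ as $j\to\pm\infty$. Lemma 5 gives
$W(t_+)-W(t_-)\le C(s_+-s_-)$. Summing over the crossings we find that $W$ is
bounded, again a contradiction.
\end{pf}

\section{Singularity-free models}

It remains to express $\int w\,dt$ in terms of the data. We call a positive
$1$-Lipschitz function $R$ on a half-line $[t_0,\infty)$ a \emph{core radius}
if $\gamma(t,R(t))\le G$ for some constant $G$. Given one, let
\[
R_n=R(t_n),\qquad t_{n+1}=t_n+R_n/2,\qquad D_n=[t_n-R_n,t_n+R_n],
\]
\[
U_n=U(D_n),\qquad k_n=\min\{1,e^{U_n},R_ne^{2U_n}\}.
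\]
Then $t_n\to\infty$, and $R\asymp R_n$ on $[t_n,t_{n+1}]$. Constants may now
depend on $G$, $P$ and $L$, but not on $n$.

\begin{description}
\item[Lemma 6:] We have
$\int_{t_n}^{t_{n+1}}\min\{1,e^f,Re^{2f}\}\,dt\asymp R_nk_n$. If $L\ne0$, then
$\int_{t_n}^{t_{n+1}}w\,dt\ge cR_nk_n$.
\end{description}

\begin{pf}
Lemma 3 with $\delta=1$, $P=L=0$ and $\ell\equiv0$ gives
\begin{equation}\label{mt}
\int_{D_n}e^{2f}dt\le CR_ne^{2U_n},\qquad\mbox{hence}\qquad
\int_{D_n}e^{f}dt\le CR_ne^{U_n}.
\end{equation}
This proves the upper bound.

By Lemma 1 there is $c_0\in(0,\frac12)$, depending only on $G$, such that
$\Omega(t,c_0R_n)\le\sqrt{\epsilon/2}$ on at least half of $[t_n,t_{n+1}]$. For
these times and $0\le r\le c_0R_n$ we have $\gamma\le\epsilon/2$. By
(\ref{sqrtlog}) and (\ref{omega}) we also have $|U(t,r)-U_n|\le C$. Taking
$r=0$ we obtain the first lower bound.

For the same times put $r_*=\min\{\ell(t),c_0R_n\}$. As
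$S=\sqrt{n_L}\,re^{\gamma+2U}/|L|$, Lemma 2 gives $w(t)\ge c\,r_*e^{2U_n}$. If
$r_*=c_0R_n$, this is at least $ck_n$. If $r_*=\ell(t)$, then (\ref{ell}) forces
$r_*(e^{U_n}+e^{2U_n})\ge c$, and so $w(t)\ge c\min\{1,e^{U_n}\}\ge ck_n$.
\end{pf}

For $L=0$ we have $w=e^f(\delta+P^2e^{2f})^{-1/2}\ge c\min\{1,e^f\}$. The
geodesic on the axis with $\delta=P=1$ has $ds=w\,dt\le\min\{1,e^f\}\,dt$.
Together with the Proposition and Lemma 6, this proves our main result.

\begin{description}
\item[Theorem 1:] Consider any model (\ref{metric}), (\ref{einstein}), and let
$f(t)=U(t,0)$.
\begin{enumerate}
\item The causal geodesics with zero angular momentum are all future complete
if and only if
\begin{equation}\label{axis}
\int^\infty\min\{1,e^f\}\,dt=\infty .
\end{equation}
\item All causal geodesics are future complete if, for some core radius $R$,
\begin{equation}\label{main}
\int^\infty\min\{1,\,e^f,\,Re^{2f}\}\,dt=\infty .
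\end{equation}
\end{enumerate}
\end{description}

Several choices of $R$ give conditions which are easy to check.

\begin{description}
\item[Corollary 1:] A model is future complete in each of these cases:
\begin{enumerate}
\item $\gamma(t,r_0)$ is bounded as $t\to\infty$ for some $r_0>0$, and
$\int^\infty\min\{1,e^{2f}\}\,dt=\infty$.
\item The total C-energy, $\lim_{r\to\infty}\gamma(0,r)$, is finite.
\item Condition (\ref{axis}) holds and, for some $\lambda>0$, $\gamma(I)$ is
bounded over all sufficiently late intervals with $\int_Ie^fdt\le\lambda$.
\end{enumerate}
\end{description}

\begin{pf}
In the first case take $R=r_0$. In the second one $\gamma\le G$ everywhere, by
monotonicity, and we take $R=t$, $t_0=1$. Then $D_n=[0,2t_n]$, and
(\ref{sqrtlog}) gives $|U_n-U_0|\le\sqrt{G\ln t_n}$. So $R_nk_n\to\infty$ and
Lemma 6 yields (\ref{main}).

In the third case define $R$ by $\int_{t-R}^{t+R}e^f=\lambda$. This function is
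$1$-Lipschitz, since none of these intervals strictly contains another. By
(\ref{axis}), $t-R\to\infty$, so $R$ is a core radius. By (\ref{mt}),
$R_ne^{U_n}\ge c\lambda$. Hence, using (\ref{mt}) again and letting $c$ depend
on $\lambda$,
\[
R_nk_n\ge cR_n\min\{1,e^{U_n}\}\ge c\int_{t_n}^{t_{n+1}}\min\{1,e^f\}\,dt ,
\]
and the sum diverges.
\end{pf}

The first case contains (\ref{old}) and supplies a hypothesis under which that
bound does suffice. The second one replaces, for diagonal metrics, the compact
support required in \cite{BCM} for vacuum waves by finite energy.

The third case says that there are only two ways to be singular: either the
axis is incomplete, or unbounded energy concentrates at arbitrarily small radar
distance from it. Let $\tau$ be proper time on the axis, $d\tau=e^fdt$, so that
$\omega^2=e^{2f}(\mu+f_\tau^2)$ there. If $\mu$ and $f_\tau$ are bounded on the
axis, then $e^f$ varies by a bounded factor in unit proper time, and
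(\ref{crude}) excludes concentration. Such a model is therefore future complete
\emph{if and only if} (\ref{axis}) holds.

We can also answer, within this symmetry class, the question of abundance
raised in \cite{wide,open}. Up to the sign of $\sigma$ and an additive
constant, models with positive pressure are parametrized by
$(f,\ln\alpha)\in C^\infty(\mathbb R,\mathbb R^2)$. We give this space the
Fr\'echet topology of smooth convergence on compact sets.

\begin{description}
\item[Corollary 2:] The stiff fluid models which are complete to the future and
to the past contain a dense $G_\delta$ set.
\end{description}

\begin{pf}
The equation $\gamma(t,R)+R=1$ defines a core radius in both time directions,
which depends continuously on $t$ and on the data. So the set of models for
which the integrals (\ref{main}) over $[0,\infty)$ and $(-\infty,0]$ both exceed
$n$ is open. It is dense, because any data can be changed to $f=0$, $\alpha=1$
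for large $|t|$. We intersect over $n$ and apply Baire's theorem.
\end{pf}

Singular models are dense as well, as we see by taking $f=-t$ for large $t$.
Hence the complete ones contain no open set in this topology.

\section{Singular models}

We now show that the last term in (\ref{main}) reflects a real obstruction. We
call the data \emph{slowly varying} if $\omega>0$ for large $t$ and
\begin{equation}\label{LG}
\int^\infty q\,dt<\infty,\qquad
q=\frac{|F''|^2}{\omega^3}+\frac{|F'''|}{\omega^2}.
\end{equation}
This is modelled on the usual condition for the Liouville--Green approximation
\cite{olver}, and the argument below is one of adiabatic invariance.

Put $R=1/\omega$. Then $R'=-R^3F'\cdot F''$, and
\[
|R'|\le R^2|F''|,\qquad |R''|\le4q,\qquad |(R^2F'')'|\le2q .
\]
So $R^2F''$ has a limit, $R'$ is bounded and $\int^\infty dt/R=\infty$. As
$|R^2F''|^2/R\le q$, the limit is zero. Thus $R'\to0$, and $R\asymp R(t)$ on
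$[t-2R(t),t+2R(t)]$ for large $t$. By (\ref{crude}), $R$ is a core radius.
Moreover, $\gamma$ and $U-f$ are bounded for $r\le2R(t)$.

Let $E(t)$ be the integral of $q$ over that interval. Then $E\to0$, and
$\int^\infty E\,dt/R<\infty$ by Fubini's theorem. For $r\le2R$, Taylor's
formula in (\ref{poisson}) gives $\Psi_t=F'+O(E/R)$ and
$\Psi_r=\frac r2F''+O(E/R)$. With $x=r/R$ it follows that
\[
R\gamma_r=x+O(E+Rq),\qquad R\gamma_t=-x^2R'+O(E).
\]
Consider a light ray with $P=0$, $L=1$. Since $n_L=1$, equation (\ref{chi})
becomes $d\chi/dt=1/r-\gamma_r-\gamma_t\tanh\chi$. Therefore
\[
R\frac{dx}{dt}=\tanh\chi-xR',\qquad
R\frac{d\chi}{dt}=\frac1x-x+x^2R'\tanh\chi+O(E+Rq).
\]
The function
\[
\mathcal H=V(x)\,(\cosh\chi-xR'\sinh\chi),\qquad V=e^{x^2/2}/x,
\]
has partial derivatives
\begin{align*}
\mathcal H_\chi&=V\cosh\chi\,(\tanh\chi-xR'),\\
\mathcal H_x&=-V\cosh\chi\,(x^{-1}-x+x^2R'\tanh\chi).
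\end{align*}
So the main terms cancel in $d\mathcal H/dt$. While the ray is in the box
$\frac12\le x\le2$, $|\chi|\le1$, we have $|d\mathcal H/dt|\le C(q+E/R)$, which
is integrable.

On the box $\mathcal H$ converges uniformly to $V\cosh\chi$, whose minimum is
attained only at $x=1$, $\chi=0$. A ray which starts from that point at a
sufficiently late time can therefore never reach the boundary of the box. Along
it
\[
ds\le S\,dt=re^{\gamma+2U}dt\le C\,\frac{e^{2f}}{\omega}\,dt .
\]
Thus the ray is incomplete if the last expression is integrable. On the other
hand, the integrand of (\ref{main}) is now the smaller of $\min\{1,e^f\}$ and
$e^{2f}/\omega$. Combining this with Theorem 1 we arrive at the following
statement.

\begin{description}
\item[Theorem 2:] A future complete model with slowly varying data satisfies
\begin{equation}\label{iff}
\int^\infty\min\{1,e^f\}\,dt=\infty,\qquad
\int^\infty\frac{e^{2f}\,dt}{\sqrt{f'^2+\alpha^2}}
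=\int\frac{d\tau}{\sqrt{\mu+f_\tau^2}}=\infty .
\end{equation}
If, in addition to (\ref{LG}), one of the two integrands in $t$ is eventually
bounded by a constant multiple of the other, then (\ref{iff}) is necessary and
sufficient for future completeness.
\end{description}

The additional proviso holds whenever the ratio of the integrands has a limit
in $[0,\infty]$, as it does in all the following examples.

\begin{enumerate}
\item In terms of modified Bessel functions, take
\[
U=0,\qquad\sigma=e^t\,\mathrm I_0(r),\qquad
K=re^{2t}\,\mathrm I_0(r)\,\mathrm I_1(r).
\]
The pressure is positive, (\ref{old}) holds, and
$\sigma_t+\sigma_r=e^t(\mathrm I_0+\mathrm I_1)$ grows with $t$ and $r$. So the
premises of Theorem 1 of \cite{talk}, which is Theorem 3 of \cite{stiffgen},
are fulfilled. But $\omega=e^t$ and $q=2e^{-t}$, and the second integral in
(\ref{iff}) converges. The model is incomplete. The ray found above spirals in
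with $r\asymp e^{-t}$, and the density, $\mu\asymp e^{2t}$, diverges along it.

The gap in \cite{stiffgen} lies in the lower bound for $K+U+\ln r$, where the
last term is discarded although $r$ may tend to zero as $t\to\infty$. A growing
$U$ does not cure this, contrary to the corollary in \cite{talk}: the model
with $U=t^2+r^2/2$ and $\alpha=e^{3t^2}$ is also incomplete by Theorem 2.

\item Let $f=-\beta\ln t$ and $\alpha=t^k$ for large $t$, with $k>-1$. Then
$\omega\asymp t^k$ and $q=O(t^{-k-2})$. The model is future complete if and
only if
\[
2\beta+k\le1 .
\]
The coefficient $\frac12$ in (\ref{old}) is thus exact for $k=0$ and only then.
Every $\beta<1$ occurs in complete models.

\item Let $f$ and $\alpha>0$ be polynomials. Then (\ref{LG}) holds in both time
directions, and $\alpha$ has even degree. The model is singularity-free if and
only if either $f$ has positive even degree and positive leading coefficient,
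or $f$ and $\alpha$ are both constant. This completes the analysis of
polynomial data begun in \cite{wide}.
\end{enumerate}

\section{Final remarks}

We have obtained a sufficient condition for the completeness of diagonal
cylindrical stiff fluid spacetimes which applies to every smooth solution. It
involves only the metric on the axis and the radius of a cylinder of bounded
energy. For the data covered by the second part of Theorem 2 it is also
necessary. We do not claim necessity for arbitrary, rapidly oscillating data.

Although the earlier criterion has to be amended, the conclusion drawn from it,
that singularity-free models are abundant, is confirmed by Corollary 2. In the
proof of Theorem 1 the wave equation enters only through (\ref{null}) and
Lemma 1. The main missing ingredient for nondiagonal metrics therefore appears
to be an analogue of that lemma for wave maps.

\end{document}
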